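\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\LL}{{\mathcal L}_j^d}
\newcommand{\W}{{\mathcal W}}
\newcommand{\FF}{{\mathcal F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Extremal orders of intrinsic volumes of random polytopes]
{Intrinsic volumes of random polytopes in an arbitrary convex body:
the extremal orders of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a convex body in $\R^d$, let $j\in\{2,\ldots,d-1\}$, and consider
the expected difference of the $j$th intrinsic volumes of $K$ and of the convex
hull of $n$ independent random points. With no assumption on $K$, we prove that
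its order lies between $n^{-2/(d+1-j)}$ and $n^{-2/(2d-1-j)}$ if the points are
chosen from the boundary of $K$, and between $n^{-2/(d+2-j)}$ and
$n^{-2/(2d+1-j)}$ if they are uniform in $K$. All four exponents are best
possible. The second result supplies the cases between the theorems of
R. Schneider on the mean width and of I. B\'ar\'any and D. Larman on the volume.
In contrast to those theorems, neither of its extreme cases is given by smooth
bodies or by polytopes.
\end{abstract}

\maketitle

\section{Introduction}

The convex hull of many random points, chosen from a convex body $K$ or from its
boundary, approximates $K$ at a speed which depends on the boundary structure of
$K$. A basic problem is to find the fastest and the slowest speed that can occur.
For uniform points in $K$, the answer has been known since the 1980s if the error
is measured by volume or by mean width, and in both cases smooth bodies and
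polytopes are the two extremes. Here we determine the extremal exponents for the
surface area and for all other intermediate intrinsic volumes, in both models.
It turns out that new classes of convex bodies are needed at both ends of the range.

We first fix the notation; our reference for convexity is R. Schneider
\cite{Sch14}. We work in $\R^d$ with origin $o$, scalar product
$\langle\cdot,\cdot\rangle$, norm $\|\cdot\|$, unit ball $B^d$ and unit sphere
$S^{d-1}$. We write $\HH^j$ for the $j$-dimensional Hausdorff measure, put
$\alpha_j=\HH^j(B^j)$, and denote convex hulls by square brackets. A convex body is
a compact convex set with interior points. Its support function is $h_K$, and
$F(K,u)=\{x\in K:\langle x,u\rangle=h_K(u)\}$ is its support set with exterior
normal $u$. The intrinsic volumes are given by Kubota's formula
$$
V_j(K)=\frac{\binom dj\alpha_d}{\alpha_j\alpha_{d-j}}\int_{\LL}\HH^j(K|L)\,\nu_j(dL),
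$$
in which $\nu_j$ is the invariant probability measure on the Grassmannian $\LL$ of
$j$-dimensional linear subspaces and $K|L$ is the orthogonal projection of $K$ to
$L$. Up to constant factors, $V_1$ is the mean width and $V_{d-1}$ the surface area.

Let $\varrho$ be a positive continuous probability density with respect to
$\HH^{d-1}$ on $\partial K$, and let $K_n$ be the convex hull of $n$ independent
random points with this density. For smooth bodies of positive curvature, the
asymptotic behavior of $\E_\varrho V_j(K_n)$ was found by M. Reitzner \cite{Rei02};
see C. Sch\"utt and E. Werner \cite{SW03} for the volume.
K. J. B\"or\"oczky, F. Fodor and D. Hug \cite{BFH13} proved the following.

\begin{theorem}[B\"or\"oczky, Fodor, Hug]\label{known}
If a ball rolls freely in $K$ and $1\le j\le d$, then
$n^{\frac2{d-1}}(V_j(K)-\E_\varrho V_j(K_n))$ converges to a finite curvature
integral. For an arbitrary convex body $K$, there are $c_1,c_2>0$ with
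$$
c_1n^{-\frac2{d-1}}\le V_1(K)-\E_\varrho V_1(K_n)\le c_2n^{-\frac1{d-1}}.
$$
These two orders are attained by bodies with a rolling ball and by polytopes,
respectively.
\end{theorem}

For simple polytopes, M. Reitzner, C. Sch\"utt and E. Werner \cite{RSW23} showed
that the missed volume has order $n^{-d/(d-1)}$. Our first result concerns the
intermediate intrinsic volumes of arbitrary convex bodies.

\begin{theorem}\label{boundary}
Let $2\le j\le d-1$. For every convex body $K\subset\R^d$ and every positive
continuous density $\varrho$ on $\partial K$, there are $c_1,c_2>0$ such that,
for $n\ge d+1$,
$$
c_1n^{-\frac2{d+1-j}}\le V_j(K)-\E_\varrho V_j(K_n)\le c_2n^{-\frac2{2d-1-j}}.
$$
The order of the upper bound is attained whenever $K$ is the Minkowski sum of a
polytope and a $j$-dimensional ball. If $j\le d-2$ or $j=2$, then there is a convex
body which attains the order of the lower bound. If $j=d-1$, then the lower bound
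is attained by polytopes up to a factor $n^{o(1)}$.
\end{theorem}

Now let $K(n)$ be the convex hull of $n$ independent uniform points in $K$.
R. Schneider \cite{Sch87} and I. B\'ar\'any and D. Larman \cite{BL88} proved that
\begin{gather}
c_1n^{-\frac2{d+1}}\le V_1(K)-\E V_1(K(n))\le c_2n^{-\frac1d},\label{Sch}\\
c_3n^{-1}\ln^{d-1}n\le V_d(K)-\E V_d(K(n))\le c_4n^{-\frac2{d+1}},\label{BL}
\end{gather}
respectively, with positive constants depending on $K$. For $j\le d-1$,
I. B\'ar\'any \cite{Bar89} compared $V_j(K)-\E V_j(K(n))$ with the corresponding
difference for the floating body. He showed that its order is $n^{-2/(d+1)}$ for
smooth bodies and $n^{-1/(d+1-j)}$ for polytopes. An asymptotic formula for bodies
with a rolling ball is given in \cite{BHH08}, and bodies which interpolate between
the two sides of \eqref{BL} are studied in \cite{BGT}. To our knowledge, the
analogue of \eqref{Sch} and \eqref{BL} was not known for any $j$ with $1<j<d$.

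\begin{theorem}\label{uniform}
Let $2\le j\le d-1$. For every convex body $K\subset\R^d$, there are $c_1,c_2>0$
such that, for $n\ge d+1$,
$$
c_1n^{-\frac2{d+2-j}}\le V_j(K)-\E V_j(K(n))\le c_2n^{-\frac2{2d+1-j}}.
$$
The order of the upper bound is attained whenever $K$ is the Minkowski sum of a
polytope and a $j$-dimensional ball. Moreover, there is a convex body $K$ with
$$
V_j(K)-\E V_j(K(n))=n^{-\frac2{d+2-j}+o(1)}\qquad\text{as }n\to\infty.
$$
\end{theorem}

For $j=1$ and $j=d$, these exponents reduce to those of \eqref{Sch} and \eqref{BL}.
For every other $j$, both smooth bodies and polytopes lie strictly inside the range.
For the surface area in $\R^3$, for instance, the ball and the cube both give the
order $n^{-1/2}$. The slowest order is $n^{-2/5}$, attained by a circular cylinder,
and the fastest is $n^{-2/3+o(1)}$. In Theorem~\ref{boundary}, smooth bodies and
polytopes never give the slowest order, and they do not give the fastest one if
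$3\le j\le d-2$. We do not determine the factors $n^{o(1)}$ in the two theorems.

A typical convex body oscillates through the whole range, for all $j$ at once.
Statements of this kind go back to P. M. Gruber \cite{Gru83}, and to \cite{BL88}
for random polytopes.

\begin{theorem}\label{typical}
All convex bodies $K\subset\R^d$ outside a set of first Baire category satisfy,
for $j=2,\ldots,d-1$,
$$
\liminf_{n\to\infty}\frac{\ln(V_j(K)-\E V_j(K(n)))}{\ln n}=\frac{-2}{d+2-j},\qquad
\limsup_{n\to\infty}\frac{\ln(V_j(K)-\E V_j(K(n)))}{\ln n}=\frac{-2}{2d+1-j}.
$$
The same holds for $K_n$ with constant $\varrho$ and the exponents of
Theorem~\ref{boundary}.
\end{theorem}

The two models are treated together. Section 2 reduces the probabilistic estimates
to geometric ones. As in \cite{BHH08,BFH13}, we integrate along rays in the
projections of $K$, and as in \cite{BL88,Bar89}, we use Macbeath regions and floating
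bodies. The upper bounds follow in Section 3 by applying the rolling function of
C. Sch\"utt and E. Werner \cite{SW90} to the projections of $K$. In Section 4, we
prove the lower bounds by showing that a $(d-j+1)$-dimensional flat which meets the
floating body contains a long chord of $K$. Section 5 contains the construction of
the bodies which are approximated fastest. We start from a polytope plus a small
ball. Then we replace the ball by a locally polyhedral body plus a much smaller
ball, leaving it unchanged at the normals of the faces of dimension at least $j-1$
(at least $j-2$ for $K_n$), and we repeat this indefinitely. These faces stay rounded
in the transversal directions, while the spherical parts of the boundary, which are
approximated slowly, disappear. The resulting bodies are analyzed in Section 6, and
Theorem~\ref{typical} is deduced in Section 7.

\section{General Estimates}

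We fix $j\in\{2,\ldots,d-1\}$ and put $k:=d-j$. A parameter $\sigma\in\{0,1\}$
distinguishes the models. If $\sigma=0$, then $\mu$ is the distribution with density
$\varrho$ on $\partial K$ and $\Pi_n:=K_n$. If $\sigma=1$, then $\mu$ is the uniform
distribution in $K$ and $\Pi_n:=K(n)$. Let
$$
\Delta_n:=V_j(K)-\E V_j(\Pi_n).
$$
The letters $\gamma$ and $C$ denote positive constants, not always the same, which
depend only on $K$ and $\varrho$, and $f\ll g$ means $f\le Cg$. The inequalities of
Theorems \ref{boundary} and \ref{uniform} then read
\begin{equation}\label{goal}
n^{-\frac2{k+1+\sigma}}\ll\Delta_n\ll n^{-\frac2{d+k-1+2\sigma}}.
\end{equation}
Since $\Delta_n$ is bounded and decreasing in $n$, we may assume that $n$ is large.
After a homothety, we may also assume that
$$
B^d\subset K\subset RB^d.
$$

For $t\in(0,1]$, let $x_t:=(1-t)x$. Kubota's formula and Fubini's theorem give
\begin{equation}\label{kubota}
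\Delta_n=\frac{\binom dj\alpha_d}{\alpha_j\alpha_{d-j}}
\int_{\LL}\int_{K|L}\PP(y\notin\Pi_n|L)\,\HH^j(dy)\,\nu_j(dL).
\end{equation}
The Lipschitz map $(y,t)\mapsto y_t$ from $\partial(K|L)\times(0,1]$ onto the relative
interior of $K|L$ has Jacobian at most $R$. Hence
\begin{equation}\label{radial}
\Delta_n\ll\int_{\LL}\int_{\partial(K|L)}\int_0^1\PP(y_t\notin\Pi_n|L)
\,dt\,\HH^{j-1}(dy)\,\nu_j(dL).
\end{equation}
The inner integral will be estimated by means of
\begin{equation}\label{elem}
\int_0^1\exp(-at^{1/b})\,dt\le\min\{1,\Gamma(b+1)a^{-b}\}\le a^{-\beta}
\qquad(a>0,\ 0<\beta\le b\le1).
\end{equation}

For $z\in K$, let $M(z):=(K-z)\cap(z-K)$ be the Macbeath region of $z$, translated
to the origin. For $x\in K$, we have
\begin{equation}\label{smallball}
tB^d\subset M(x_t).
\end{equation}
If in addition $x-ru+rB^d\subset K$ for some $u\in S^{d-1}$ and $r\in(0,1]$, then
\begin{equation}\label{disc}
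\sqrt{rt}\,(B^d\cap u^\perp)\subset M(x_t).
\end{equation}
Indeed, with $r'=(1-t)r$, the body $K$ contains the ball $x_t-r'u+(r'+t)B^d$, and
$(r'+t)^2-r'^2\ge rt$.

The following is a version of the coordinate corner argument of \cite{BL88,BFH13}.

\begin{lemma}\label{corner}
Let $z\in K$, let $t>0$, and let $A$ be an $o$-symmetric compact convex set of
dimension $d-1$. If $A\cup tB^d\subset M(z)$, then
$$
\PP(z\notin\Pi_n)\le2^d\exp\left(-\gamma\,n\,t^\sigma\HH^{d-1}(A)\right).
$$
\end{lemma}

\begin{proof}
By John's theorem, $A$ contains an $o$-symmetric ellipsoid $A'$ with
$\HH^{d-1}(A')\gg\HH^{d-1}(A)$. The axes of $A'$ and a unit normal $e$ of $A$
determine $2^d$ closed orthants with apex $z$. If $z\notin\Pi_n$, then one of them
contains none of the random points. Each orthant contains the proportion $2^{-d}$ of
the double cone $z+[A',te,-te]\subset K$. Moreover, the projection along $e$ of the part
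of $\partial K$ in the orthant covers the proportion $2^{1-d}$ of $z+A'$. Thus, in
either model, each orthant has measure at least $\gamma t^\sigma\HH^{d-1}(A)$.
\end{proof}

Let $\widehat K$ be the intersection of all closed halfspaces whose complements have
$\mu$-measure at most $1/n$. This is a compact convex subset of $K$. An open
halfspace which meets $\frac12B^d$ has measure at least $\gamma$, and therefore
$\frac12B^d\subset\widehat K$ for large $n$. For $\sigma=1$, the set $\widehat K$ is a
convex floating body, and the next lemma is contained in \cite{Bar89}.

\begin{lemma}\label{floating}
We have $\Delta_n\gg V_j(K)-V_j(\widehat K)$.
\end{lemma}

\begin{proof}
Let $y\in(K|L)\setminus(\widehat K|L)$. The compact convex set $K\cap(y+L^\perp)$ has
dimension at most $k$ and is disjoint from $\widehat K$. By Helly's theorem, it is
disjoint from the intersection of some $k+1$ of the halfspaces defining $\widehat K$.
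With probability at least $(1-\frac{k+1}n)^n\gg1$, this intersection contains
$\Pi_n$, and then $y\notin\Pi_n|L$. Now apply \eqref{kubota}.
\end{proof}

\section{Projections and the upper bound}

For $L\in\LL$ and $y\in\partial(K|L)$, let $r(y)$ be the largest $r\in[0,1]$ such
that $y$ lies in a $j$-dimensional ball of radius $r$ contained in $K|L$. Since
$K|L$ contains the unit ball of $L$, a lemma of Sch\"utt and Werner
\cite[Lemma 4]{SW90} states that
$$
\HH^{j-1}(\{y\in\partial(K|L):r(y)\ge s\})\ge(1-s)^{j-1}\HH^{j-1}(\partial(K|L)),
\qquad0\le s\le1.
$$
Consequently, for fixed $a\in(0,1)$ and uniformly in $L$,
\begin{equation}\label{rolling}
\int_{\partial(K|L)}r(y)^{-a}\,\HH^{j-1}(dy)\ll1.
\end{equation}

\begin{lemma}\label{upper}
The upper bound in \eqref{goal} holds for every convex body $K$.
\end{lemma}

\begin{proof}
Let $y\in\partial(K|L)$ with $r=r(y)>0$, and let $t\in(0,1]$. By \eqref{disc},
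applied to $K|L$, there are orthogonal vectors $v_1,\ldots,v_{j-1}\in L$ of length
$\sqrt{rt}$ with $y_t\pm v_i\in K|L$. Choose $x,z_i^\pm\in K$ such that $x|L=y$ and
$z_i^\pm|L=y_t\pm v_i$, and put
$$
z:=\frac1j\Big(x_t+\sum_{i=1}^{j-1}\frac{z_i^++z_i^-}2\Big),\qquad
w_i:=\frac{z_i^+-z_i^-}2.
$$
Then $z|L=y_t$ and $w_i|L=v_i$. Varying one summand of $z$ at a time and using
\eqref{smallball}, we see that $M(z)$ contains $\frac tjB^d$ and the
$(d-1)$-dimensional set
$$
A:=\tfrac1j\,[\pm w_1,\ldots,\pm w_{j-1},\,t(B^d\cap L^\perp)],
$$
for which $\HH^{d-1}(A)\gg t^k(rt)^{\frac{j-1}2}$. Put
$p:=2k+j-1+2\sigma=d+k-1+2\sigma$. Lemma~\ref{corner} gives
$$
\PP(y_t\notin\Pi_n|L)\le\PP(z\notin\Pi_n)\ll
\exp\left(-\gamma nr^{\frac{j-1}2}t^{\frac p2}\right).
$$
By \eqref{elem}, the inner integral in \eqref{radial} is at most
$Cn^{-2/p}r(y)^{-(j-1)/p}$. As $j-1<p$, the assertion follows from \eqref{rolling}.
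\end{proof}

To show that this order is attained, we use the area measure $S_{j-1}(K,\cdot)$.
Lemma~\ref{floating} and the monotonicity of mixed volumes yield
\begin{equation}\label{mixed}
\Delta_n\gg V(K[j],B^d[k])-V(\widehat K,K[j-1],B^d[k])
=\frac1d\int_{S^{d-1}}(h_K-h_{\widehat K})\,dS_{j-1}(K,\cdot).
\end{equation}

\begin{lemma}\label{cylinder}
If $K=P+\eta B^j$, where $P$ is a polytope, $\eta>0$, and $B^j$ is the unit ball of a
subspace $L_0\in\LL$, then $\Delta_n\gg n^{-2/(d+k-1+2\sigma)}$.
\end{lemma}

\begin{proof}
Choose a vertex $v$ of $P$ and a closed spherical cap $\omega$ of positive radius which
lies in the interior of the normal cone of $P$ at $v$ and is disjoint from
$L_0^\perp$. Near $\omega$, the function
$h_K(u)=\langle v,u\rangle+\eta\|\,u|L_0\|$ is smooth, and its Hessian has rank $j-1$.
Hence $S_{j-1}(K,\omega)>0$.

Let $u\in\omega$ and $h\in(0,1)$. The cap of $K$ of height $h$ in direction $u$ is
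contained in the sum of the corresponding caps of $P$ and $\eta B^j$, and the cap
of $P$ has diameter at most $Ch$. So the cap of $K$ lies in a box with $j-1$ sides
$C\sqrt h$ and $k+1$ sides $Ch$. Volume and surface area are monotone on convex
sets, and thus the cap has $\mu$-measure at most $Ch^{\frac{j-1}2+k+\sigma}$.
It follows that $h_K-h_{\widehat K}\gg n^{-2/(d+k-1+2\sigma)}$ on $\omega$, and
\eqref{mixed} completes the proof.
\end{proof}

\section{Sections and the lower bound}

The first step is a lower bound for sections which meet $\widehat K$.

\begin{lemma}\label{chord}
If a $(k+1)$-dimensional flat $G$ meets $\widehat K$, then
$\diam(K\cap G)\gg n^{-\frac1{k+1+\sigma}}$.
\end{lemma}

\begin{proof}
Let $z\in G\cap\widehat K$. We may assume that $z$ is an interior point of $K$, since
$z_t$ is an interior point of $K$ belonging to $\widehat K$, and
$\limsup_{t\to0^+}\diam(K\cap(1-t)G)\le\diam(K\cap G)$. We may also assume that
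$\ell:=\diam(K\cap G)<1$. Then $o\notin G$, and the linear hull $E$ of $G$ has
dimension $k+2$. We claim that
\begin{equation}\label{thin}
M(z)\cap E\subset2R\ell B^d.
\end{equation}
Let $w\in M(z)\cap E$. Replacing $w$ by $-w$ if necessary, we can assume that the
segment from $o$ to $z+w$ meets $G$, say at $z'=(1-s)(z+w)$ with $s\in[0,1)$. Since
$z'+sB^d\subset K$, we have $2s\le\ell$. Hence
$\|w\|\le\|z+w-z'\|+\|z'-z\|\le sR+\ell$, which proves \eqref{thin}.

Any subspace of dimension $d-k-1$ meets $E$ nontrivially. So \eqref{thin} implies that at
least $k+2$ semiaxes of the John ellipsoid of $M(z)$ have length at most $2R\ell$.
Therefore $M(z)$ lies in a box with $k+2$ sides $C\ell$ and all other sides $C$.

Next we find a closed halfspace $H^+$ with $z\in H^+$ and
\begin{equation}\label{cap}
K\cap H^+\subset z+d\,M(z);
\end{equation}
inclusions of this type are well known, see \cite{ELR70,BL88}. Let $b$ be the centroid
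of the polar body $(K-z)^\circ$. If $a\in(K-z)^\circ$, then also
$b-\frac1d(a-b)\in(K-z)^\circ$. Thus every $x\in K-z$ with $\langle x,b\rangle\ge0$
satisfies $\langle-x/d,a\rangle\le1$ for all $a\in(K-z)^\circ$, that is, $-x/d\in K-z$.
This gives \eqref{cap} for $H^+=\{x:\langle x-z,b\rangle\ge0\}$, and for any halfspace
if $b=o$.

By \eqref{cap} and the monotonicity of volume and surface area,
$\mu(H^+)\ll\ell^{k+1+\sigma}$. On the other hand, $\mu(H^+)\ge1/n$. Otherwise a
slightly larger open halfspace would have measure less than $1/n$ and contain the
point $z\in\widehat K$.
\end{proof}

The second step converts diameters into a difference of second intrinsic volumes.

\begin{lemma}\label{sweep}
Let $X'\subset X$ be convex bodies in $\R^p$, $p\ge2$. If every support hyperplane of
$X'$ meets $X$ in a set of diameter at least $\ell$, then
$V_2(X)-V_2(X')\ge c_p\ell^2$, where $c_p>0$ depends only on $p$.
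\end{lemma}

\begin{proof}
First let $Y'\subset Y$ be planar convex bodies. We use the classical
parametrization of the exterior of $Y'$ by support lines. Put
$u(\varphi)=(\cos\varphi,\sin\varphi)$ and $h(\varphi)=h_{Y'}(u(\varphi))$, and let
$\ell(\varphi)$ be the length of the chord of $Y$ on the support line of $Y'$ with
exterior normal $u(\varphi)$. The locally Lipschitz map
$(\varphi,s)\mapsto h(\varphi)u(\varphi)+su'(\varphi)$ has Jacobian $|s-h'(\varphi)|$.
It omits the interior of $Y'$ and covers each point outside $Y'$ twice. The integral
of $|s-h'(\varphi)|$ over an interval of length $\ell(\varphi)$ is at least
$\ell(\varphi)^2/4$, and so the area formula gives
\begin{equation}\label{planar}
V_2(Y)-V_2(Y')\ge\frac18\int_0^{2\pi}\ell(\varphi)^2\,d\varphi.
\end{equation}

Now let $(u,v)$ be a uniform random orthonormal pair in $\R^p$, and let $Y'\subset Y$ be
the projections of $X'\subset X$ to the plane which it spans. Let $H$ be the support
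hyperplane of $X'$ with exterior normal $u$. The chord of $Y$ belonging to $u$ is the
projection of $X\cap H$, and its length is the width of $X\cap H$ in direction $v$.
Given $u$, the vector $v$ is uniform in the unit sphere of $u^\perp$, so the mean
square of this width is at least $\ell^2/(p-1)$. The lemma follows from
\eqref{planar} and Kubota's formula.
\end{proof}

By Crofton's formula \cite[Section 4.4]{Sch14}, $V_j(K)-V_j(\widehat K)$ is a positive
multiple of the integral of $V_2(K\cap E)-V_2(\widehat K\cap E)$ over all
$(k+2)$-dimensional flats $E$ (for $j=2$, the only such flat is $\R^d$). The integrand
is nonnegative. If $E$ meets the interior of $\frac12B^d$, then it is at least
$\gamma n^{-2/(k+1+\sigma)}$ by Lemmas \ref{chord} and \ref{sweep}. These flats have
positive measure, and hence Lemma~\ref{floating} yields the lower bound in \eqref{goal}.

\section{Construction of the extremal bodies}

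We fix an integer $m\in\{1,\ldots,d-2\}$ and put $q:=d-1-m$. We also fix a polytope
$Q_0\supset B^d$ and a number $\eta\in(0,1]$. In this and the next section, constants
may depend on these data, but never on the index $i$ or on the cap $D$ introduced below.

Let $Z$ be a nonempty closed proper subset of $S^{d-1}$. A \emph{Whitney covering}
for $Z$ is a family $\W$ of open caps
$$
D=\{u\in S^{d-1}:\|u-v_D\|<\theta_D\},\qquad v_D\in S^{d-1}\setminus Z,\qquad
\theta_D=\tfrac1{10}\dist(v_D,Z),
$$
with union $S^{d-1}\setminus Z$, such that the concentric caps of radii $\theta_D/4$
are pairwise disjoint. Any maximal family with the latter property is a Whitney
covering. If $v\in S^{d-1}\setminus Z$, then a cap $D\in\W$ which has a point within
distance $\frac12\dist(v,Z)$ of $v$ has radius comparable to $\dist(v,Z)$. By
disjointness, the number of such caps is bounded in terms of $d$.

Let $p_D:=(1-\theta_D^2/2)^{-1}v_D$. For $u\in S^{d-1}$, we have
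$\langle u,p_D\rangle>1$ if and only if $u\in D$, and in this case
$\|p_D-u\|\le2\theta_D$. The set $B^d\cup\{p_D:D\in\W\}$ is compact, because only
finitely many radii exceed a given positive number. Its convex hull $Q(\W)$ satisfies
$B^d\subset Q(\W)\subset2B^d$ and
\begin{equation}\label{faces}
\begin{aligned}
F(Q(\W),u)&=\{u\}&&\text{if }u\in Z,\\
F(Q(\W),u)&\subset[\,p_D:u\in D\in\W\,]&&\text{if }u\notin Z.
\end{aligned}
\end{equation}

Put
$$
\delta_0:=1,\qquad\delta_i:=\eta e^{-i^2}\quad(i\ge1),\qquad\tau_i:=\sum_{l>i}\delta_l,
$$
so that
\begin{equation}\label{tau}
e^{-2i}\delta_i\ll\tau_i\le1.
\end{equation}
If $Q_0,\ldots,Q_i$ have been defined, let
$$
P_i:=\sum_{l=0}^i\delta_lQ_l,\qquad Z_{i+1}:=\{u\in S^{d-1}:\dim F(P_i,u)\ge m\},
$$
choose a Whitney covering $\W_{i+1}$ for $Z_{i+1}$, and put $Q_{i+1}:=Q(\W_{i+1})$.
Support sets are additive under Minkowski addition, and hence
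$\emptyset\ne Z_1\subset Z_2\subset\cdots$. Lemma~\ref{local} below shows
inductively that $Z_{i+1}$ is a closed proper subset of $S^{d-1}$, so that the recursion
can be continued. Finally, we define
\begin{equation}\label{body}
K:=\sum_{i=0}^\infty\delta_iQ_i.
\end{equation}
By \eqref{faces},
\begin{equation}\label{frozen}
P_i+\tau_iB^d\subset K,\qquad\text{and}\qquad
F(K,u)=F(P_i,u)+\tau_iu\quad\text{for }u\in Z_{i+1}.
\end{equation}

For $D\in\W_i$, $i\ge1$, let $D^*$ be the concentric open cap of radius $5\theta_D$.
It is convenient to put $Z_0:=\emptyset$ and to let $\W_0$ consist of the single set
$D=D^*=S^{d-1}$, with $\theta_D:=1$.

\begin{lemma}\label{local}
Let $i\ge0$ and $D\in\W_i$. There is a polytope $P_D$ with at most $C^{i+1}$ vertices
such that $F(P_i,u)=F(P_D,u)$ for all $u\in D^*$. The set $Z_{i+1}\cap D^*$ is covered
by at most $C(i+1)^m$ great spheres of dimension $q$. Moreover, $Z_{i+1}$ is closed
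and $\HH^{d-1}(Z_{i+1})=0$.
\end{lemma}

\begin{proof}
Let $1\le l\le i$. Since $Z_l\subset Z_i$, the radius of $D^*$ is at most
$\frac12\dist(v_D,Z_l)$. Therefore $D^*$ is disjoint from $Z_l$ and meets at most $C$
caps $D'\in\W_l$. Let $Q_{l,D}$ be the convex hull of the corresponding points
$p_{D'}$. By \eqref{faces}, $F(Q_l,u)=F(Q_{l,D},u)$ for $u\in D^*$. With
$Q_{0,D}:=Q_0$, the polytope $P_D:=\sum_{l=0}^i\delta_lQ_{l,D}$ is as required.

If $\dim F(P_D,u)\ge m$, then $u$ is orthogonal to $m$ linearly independent vectors,
each of which is the difference of two vertices of some $Q_{l,D}$. There are at most
$C(i+1)$ such differences, which gives the second assertion. The set $Z_{i+1}\cap D$
is the intersection of $D$ with the union of the normal cones of the $m$-faces of $P_D$.
Hence the complement of $Z_{i+1}$ is the union of the open sets $D\setminus Z_{i+1}$,
$D\in\W_i$. As $q<d-1$, the last assertion follows by induction.
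\end{proof}

The next lemma shows that the complexity of the construction grows much more slowly
than the numbers $\delta_i$ decrease.

\begin{lemma}\label{count}
For $s>q$, there is a constant $C_s$ such that
$\sum_{D\in\W_i}\theta_D^s\le C_s^i\,(i!)^m$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Assign each $D'\in\W_{i+1}$ to some $D\in\W_i$ with $v_{D'}\in D$. Then
$\theta_{D'}\le2\theta_D$, since $Z_i\subset Z_{i+1}$. Fix $D$ and an integer $a\ge0$,
and consider the caps $D'$ assigned to $D$ with
$2^{-a}\theta_D<\theta_{D'}\le2^{1-a}\theta_D$. Their centers lie in $D$ and have
mutual distances at least $2^{-a-2}\theta_D$. For $a\le2$, their number is therefore
bounded. For $a\ge3$, a point of $Z_{i+1}$ nearest to $v_{D'}$ has distance
$10\theta_{D'}\le\frac52\theta_D$ from $v_{D'}$, and so it lies in $D^*$. Thus each center
is within distance $20\cdot2^{-a}\theta_D$ of one of the great spheres of
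Lemma~\ref{local}. In either case, there are at most $C(i+1)^m2^{aq}$ such caps.
Summation over $a$ and $D$ gives
$$
\sum_{D'\in\W_{i+1}}\theta_{D'}^s\le C_s(i+1)^m\sum_{D\in\W_i}\theta_D^s.\qedhere
$$
\end{proof}

\begin{lemma}\label{carried}
If $m\le j-1$, then $S_{j-1}(K,\cdot)$ is concentrated on $\bigcup_iZ_i$.
\end{lemma}

\begin{proof}
The measure $S_{j-1}(P_D,\cdot)$ is concentrated on the normal cones of the
$(j-1)$-faces of $P_D$. Area measures are determined locally by the support sets, so
Lemma~\ref{local} shows that $S_{j-1}(P_i,\cdot)$ vanishes outside $Z_{i+1}$. Since $P_i$
is a Minkowski summand of $K$, the expansion into mixed area measures shows that
$S_{j-1}(K,\cdot)-S_{j-1}(P_i,\cdot)$ is a nonnegative measure. Its total mass is a
constant multiple of $V_{j-1}(K)-V_{j-1}(P_i)$. Hence
$S_{j-1}(K,S^{d-1}\setminus Z_{i+1})\to0$ as $i\to\infty$.
\end{proof}

For a polytope $\Phi$ of dimension $l\ge1$ and $x\in\Phi$, let
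$$
M_\Phi(x):=(\Phi-x)\cap(x-\Phi),\qquad f_\Phi(x):=\HH^l(M_\Phi(x)).
$$
For $D\in\W_i$, let $\FF_l(D)$ be the set of those $l$-faces $\Phi$ of $P_D$ whose
normal cone $N(\Phi)$ meets $D$, and put $\lambda_D:=\delta_i\theta_D$.

\begin{lemma}\label{smallfaces}
Let $D\in\W_i$ and $m\le l\le d-1$. Every $\Phi\in\FF_l(D)$ lies in an $l$-dimensional
box with $m-1$ sides $C$ and $l-m+1$ sides $C\lambda_D$. For fixed $\beta\in(0,1)$,
\begin{equation}\label{faceint}
\sum_{\Phi\in\FF_l(D)}\int_\Phi f_\Phi(x)^{-\beta}\,\HH^l(dx)\ll
C^i\lambda_D^{(l-m+1)(1-\beta)}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is trivial for $i=0$, so let $i\ge1$. As $D$ is open, it contains a
relatively interior point $u$ of $N(\Phi)$. Then
$$
\Phi=F(P_i,u)=F(P_{i-1},u)+\delta_iF(Q_i,u).
$$
The first summand has dimension at most $m-1$, because $u\notin Z_i$. All caps of
$\W_i$ containing $u$ have radius at most $2\theta_D$, so the second summand has
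diameter at most $C\lambda_D$ by \eqref{faces}. This proves the first assertion.

Let $T=[v_0,\ldots,v_l]$ be an $l$-simplex, and let $x\in T$ have barycentric
coordinates $b_0,\ldots,b_l$, the largest of which is $b_0$, say. Then $M_T(x)$ contains
all vectors $\sum_{s=1}^l\xi_s(v_s-v_0)$ with $|\xi_s|\le b_s/l$. Hence
$f_T(x)\gg\HH^l(T)\,b_0\cdots b_l$, and since $\beta<1$,
\begin{equation}\label{simplex}
\int_Tf_T(x)^{-\beta}\,\HH^l(dx)\ll\HH^l(T)^{1-\beta}.
\end{equation}
We triangulate the faces $\Phi\in\FF_l(D)$ without new vertices. By Lemma~\ref{local}, this
produces at most $C^{(i+1)(l+1)}$ simplices. For each such $T\subset\Phi$, we have
$f_T\le f_\Phi$ and $\HH^l(T)\ll\lambda_D^{l-m+1}$, and \eqref{faceint} follows.
\end{proof}

\section{Completing the proof of Theorems \ref{boundary} and \ref{uniform}}

It remains to prove the optimality of the lower bounds. We use the support measures
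$\Theta_l(K,\cdot)$, $l=0,\ldots,d-1$, for which we refer to
\cite[Sections 4.2 and 4.4]{Sch14}. They are concentrated on the normal bundle
$\{(x,u):u\in S^{d-1},\,x\in F(K,u)\}$, and the second marginal of
$\Theta_l(K,\cdot)$ is $S_l(K,\cdot)$. We need the following three facts.
\begin{enumerate}
\item[(i)] If the normal bundles of two compact convex sets have the same intersection
with a Borel set, then their support measures agree on this set.
\item[(ii)] For a polytope $P$, $\tau\ge0$ and measurable $g\ge0$,
$$
\int g\,d\Theta_{j-1}(P+\tau B^d,\cdot)=\sum_{l=0}^{j-1}c_l\,\tau^{j-1-l}
\sum_{\Phi}\int_{N(\Phi)\cap S^{d-1}}\int_\Phi g(x+\tau u,u)\,\HH^l(dx)\,\HH^{d-1-l}(du),
$$
where $\Phi$ runs through the $l$-faces of $P$, and $c_l>0$ depends only on $d,j,l$.
\item[(iii)] For every convex body $K$ and every Borel set $X\subset\partial K$,
$$
\int_{\LL}\HH^{j-1}\big((X|L)\cap\partial(K|L)\big)\,\nu_j(dL)
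=\frac{j\alpha_j}{d\alpha_d}\,\Theta_{j-1}(K,X\times S^{d-1}).
$$
\end{enumerate}
For $x\in\partial K$, put
$$
J_n(x):=\int_0^1\PP(x_t\notin\Pi_n)\,dt.
$$
If $y=x|L$, then the inner integral in \eqref{radial} is at most $J_n(x)$. Applying (iii)
to the level sets of $J_n$, we obtain, for every convex body $K$,
\begin{equation}\label{Jint}
\Delta_n\ll\int J_n(x)\,\Theta_{j-1}(K,d(x,u)).
\end{equation}
We also note that if $\Phi\subset K$ is a polytope and $x\in\Phi$, then
\begin{equation}\label{facemac}
R^{-1}M_\Phi(x)\subset M(x_t).
\end{equation}
Indeed, any $w\in R^{-1}M_\Phi(x)$ lies in $M_\Phi(x)\cap B^d$, and
$x_t\pm w=(1-t)(x\pm w)\pm tw\in K$.

\begin{lemma}\label{fast}
The body $K$ defined in \eqref{body} satisfies $\Delta_n\ll n^{-\beta}$, with a constant
which may depend on $\beta$, in each of the following cases:
\begin{enumerate}
\item[(a)] $\sigma=1$, $m=j-1$ and $0<\beta<\frac2{k+2}$;
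\item[(b)] $\sigma=0$, $3\le j\le d-2$, $m=j-2$ and $\beta=\frac2{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\beta<1$ in both cases. For $D\in\W_i$, let $I(D)$ be the part of the
integral \eqref{Jint} on which $u\in Z_{i+1}\cap D$. Since $\W_i$ covers
$Z_{i+1}\setminus Z_i$, Lemma~\ref{carried} gives
$$
\Delta_n\ll\sum_{i=0}^\infty\sum_{D\in\W_i}I(D).
$$
We shall show that, for some $a>0$ independent of $i$, $D$ and $n$,
\begin{equation}\label{key}
I(D)\ll n^{-\beta}\,C^i\,\delta_i^a\,\theta_D^{q+1-\beta}.
\end{equation}
Then Lemma~\ref{count} with $s=q+1-\beta>q$ yields
$$
\Delta_n\ll n^{-\beta}\sum_{i=0}^\infty C^i(i!)^me^{-ai^2}\ll n^{-\beta}.
$$

Fix $D\in\W_i$, and write $\theta=\theta_D$, $\lambda=\lambda_D=\delta_i\theta$ and
$\tau=\tau_i$. By \eqref{frozen} and Lemma~\ref{local}, the bodies $K$ and
$P_D+\tau B^d$ have the same support sets for $u\in Z_{i+1}\cap D$. So we can compute
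$I(D)$ from (i) and (ii). The terms with $l<m$ vanish, because $Z_{i+1}\cap D$ lies in
finitely many spheres of dimension $q<d-1-l$. Thus $I(D)\ll\sum_{l=m}^{j-1}I_l$, where
$$
I_l:=\tau^{j-1-l}\sum_{\Phi\in\FF_l(D)}\int_{N(\Phi)\cap D}\int_\Phi
J_n(x+\tau u)\,\HH^l(dx)\,\HH^{d-1-l}(du).
$$
Here $\HH^{d-1-l}(N(\Phi)\cap D)\ll\theta^{d-1-l}$.

Let $\Phi\in\FF_l(D)$ and $u\in N(\Phi)\cap D$, let $x$ be a relatively interior point
of $\Phi$, and put $z:=x+\tau u$. By \eqref{frozen}, $K$ contains $\Phi+\tau u$ and the
ball $z-\tau u+\tau B^d$. Hence \eqref{smallball}, \eqref{disc} and \eqref{facemac} show
that $M(z_t)$ contains $tB^d$ and the set
$$
A:=\big[R^{-1}M_\Phi(x),\ \sqrt{\tau t}\,(B^d\cap u^\perp)\big]\subset u^\perp.
$$
Using only the directions in $u^\perp$ orthogonal to $\Phi$ in the second set, we get
\begin{equation}\label{A1}
\HH^{d-1}(A)\gg f_\Phi(x)\,(\tau t)^{\frac{d-1-l}2}.
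\end{equation}
By Lemma~\ref{smallfaces}, $M_\Phi(x)$ has width at most $C\lambda$ in some direction
$e$ parallel to $\Phi$. Among its sections orthogonal to $e$, the central one is the
largest, and so $\HH^{l-1}(M_\Phi(x)\cap e^\perp)\gg f_\Phi(x)/\lambda$. Replacing
$M_\Phi(x)$ by this section, we also get
\begin{equation}\label{A2}
\HH^{d-1}(A)\gg\lambda^{-1}f_\Phi(x)\,(\tau t)^{\frac{d-l}2}.
\end{equation}

In case (a), we have $q=k$, and only $l=m=j-1$ occurs. Lemma~\ref{corner},
\eqref{A1} and \eqref{elem} give
$$
J_n(z)\ll\int_0^1\exp\left(-\gamma nf_\Phi(x)\tau^{\frac k2}t^{\frac{k+2}2}\right)dt
\ll\left(nf_\Phi(x)\tau^{\frac k2}\right)^{-\beta}.
$$
By \eqref{faceint},
$$
I_{j-1}\ll n^{-\beta}\tau^{-\frac{k\beta}2}\theta^k\,C^i\lambda^{1-\beta}.
$$
In view of \eqref{tau}, this is \eqref{key} with $a=1-\frac{k+2}2\beta>0$.

In case (b), we have $q=k+1$, and $l$ is $j-2$ or $j-1$. For $l=j-2$, the exponent in
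\eqref{A1} is $\frac{k+1}2=\frac1\beta$. Hence Lemma~\ref{corner} and \eqref{elem} give
$J_n(z)\ll\tau^{-1}(nf_\Phi(x))^{-\beta}$, and by \eqref{faceint},
$$
I_{j-2}\ll\tau\cdot\tau^{-1}n^{-\beta}\theta^{k+1}C^i\lambda^{1-\beta}
=n^{-\beta}C^i\delta_i^{1-\beta}\theta^{k+2-\beta}.
$$
For $l=j-1$, the exponent in \eqref{A2} is $\frac1\beta$. Hence
$J_n(z)\ll\tau^{-1}\lambda^\beta(nf_\Phi(x))^{-\beta}$, and by \eqref{faceint},
$$
I_{j-1}\ll\tau^{-1}\lambda^\beta n^{-\beta}\theta^kC^i\lambda^{2(1-\beta)}
=n^{-\beta}C^i\,\frac{\delta_i}{\tau}\,\delta_i^{1-\beta}\theta^{k+2-\beta}.
$$
Together with \eqref{tau}, these two estimates give \eqref{key} with $a=1-\beta$.
\end{proof}

The body in case (a) does not depend on $\beta$. Thus \eqref{goal},
Lemma~\ref{cylinder} and Lemma~\ref{fast}\,(a) prove Theorem~\ref{uniform}.

Now let $\sigma=0$. The order of the lower bound is attained by the body of
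Lemma~\ref{fast}\,(b) if $3\le j\le d-2$. If $j=2$, it is attained by any body with a
rolling ball, by Theorem~\ref{known}. Finally, let $K$ be a polytope, and let $x$ be a
relatively interior point of a $(j-1)$-face $\Phi$. By \eqref{smallball} and
\eqref{facemac}, Lemma~\ref{corner} applies to $x_t$ with
$\HH^{d-1}(A)\gg f_\Phi(x)t^k$. Therefore \eqref{elem}, \eqref{Jint}, (ii) with $\tau=0$,
and \eqref{simplex} show that
\begin{equation}\label{polytope}
\Delta_n\ll n^{-\beta}\qquad\text{for every fixed $\beta\in(0,1)$ with $\beta\le1/k$}.
\end{equation}
For $j=d-1$, this means $\Delta_n=n^{-1+o(1)}$, and the proof of
Theorem~\ref{boundary} is complete.

We add that for a polytope and $j\le d-2$, the exact order in this model is
$n^{-1/k}$, which justifies the comparison made in the introduction. Indeed, let $u$ range
over a compact set of unit vectors, of positive $\HH^k$-measure, in the relative interior
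of the normal cone of a $(j-1)$-face. The cap of height $h$ in direction $u$ has measure at
most $Ch^k$, and so \eqref{mixed} gives the lower bound matching \eqref{polytope}.

\section{Proof of Theorem~\ref{typical}}

Fix $j$ and $\sigma$, let $\varrho$ be constant if $\sigma=0$, and put
$$
a:=\frac2{k+1+\sigma},\qquad b:=\frac2{d+k-1+2\sigma}.
$$
The distribution $\mu$ depends weakly continuously on $K$ with respect to the Hausdorff
metric. Hence $K\mapsto\Delta_n(K)$ is continuous, and for $N\ge d+1$, the sets
\begin{align*}
{\mathcal A}_N&:=\{K:\Delta_n(K)<n^{-a+1/N}\text{ for some }n\ge N\},\\
{\mathcal B}_N&:=\{K:\Delta_n(K)>n^{-b-1/N}\text{ for some }n\ge N\}
\end{align*}
are open in the Baire space of convex bodies.

By Lemma~\ref{cylinder}, ${\mathcal B}_N$ contains all convex bodies $P+\eta B^j$, and so
it is dense. The set ${\mathcal A}_N$ is dense as well. If $\sigma=0$ and $j=2$, it
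contains all bodies $P+\eta B^d$, and if $\sigma=0$ and $j=d-1$, it contains all
polytopes. In the other cases, by Lemma~\ref{fast}, it contains all homothetic copies
of the bodies \eqref{body} with the appropriate $m$. These bodies converge to the
arbitrary polytope $Q_0\supset B^d$ as $\eta\to0$.

Thus the intersection of the sets ${\mathcal A}_N\cap{\mathcal B}_N$ over all $N$, $j$ and
$\sigma$ has a complement of first category. For $K$ in this intersection,
\eqref{goal} shows that $\ln\Delta_n/\ln n$ has lower limit $-a$ and upper limit $-b$.

\end{document}
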